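\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{\Large On a conjecture of Hegyv\'ari, Hennecart and Plagne\\
related to restricted addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}\quad
Let $\Delta(h\times A)$ be the largest asymptotic gap between the sums of $h$
distinct elements of a set $A$ of positive integers. In 2007, Hegyv\'ari,
Hennecart and Plagne conjectured that $\Delta(h\times A)$ is non-increasing in
$h$. We disprove this: for every large $h$ there is a set $A$ such that all
large integers are sums of $h$ distinct elements of $A$, but infinitely many are
not sums of $h+1$ distinct elements. We also show that the conjecture holds for
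every set from some point on. Once the gaps are bounded, a local to global
principle determines $h\times A$ for all large $h$, and $\Delta(h\times A)$ is
eventually constant.

\medskip
\noindent{\bf Keywords:} restricted addition; asymptotic gap; disjoint
representations; local to global principle.

\medskip
\noindent 2020 {\it Mathematics Subject Classification}: 11B13; 11B05; 11B25.

\section{Introduction}

Throughout, $\N=\{0,1,2,\ldots\}$, all intervals consist of integers, and $A$ is
an infinite set of positive integers with counting function
$A(x)=|A\cap[1,x]|$. The sum of the elements of a finite set $S$ is denoted by
$\sigma(S)$. For a set $X$ of integers and $h\ge0$, put
\[
 h\times X=\{\sigma(S):S\subseteq X,\ |S|=h\},
\]
and let $hX$ be the set of sums of $h$ not necessarily distinct elements of $X$.
The notation $X\sim Y$ means that $X$ and $Y$ differ by a finite set. The
largest asymptotic gap of $X=\{x_1<x_2<\cdots\}$ is
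\[
 \Delta(X)=\limsup_{i\to\infty}\,(x_{i+1}-x_i).
\]
An integer $w$ has \emph{$J$ disjoint $r$-representations} if $A$ has $J$
pairwise disjoint $r$-element subsets with sum $w$. A set is
\emph{progression-free} if its elements satisfy $y+y''=2y'$ only when
$y=y'=y''$.

Sums of distinct elements of a basis were studied by Kelly~\cite{Kelly} and by
Erd\H{o}s and Graham~\cite{EG}. Hegyv\'ari, Hennecart and
Plagne~\cite{HHP2003} proved that $h\times A$ has positive lower density when
$A$ is a basis of order $h$. In~\cite{HHP2007} they showed that its gaps can
nevertheless be unbounded for $h\ge3$, which answered a question of Burr and
Erd\H{o}s~\cite{Erdos}. Recently Chen, Yang and Zhao~\cite{CYZ} characterized
the bases for which every large integer is a sum of a bounded number of distinct
elements.

For ordinary sums, $(h+1)A$ contains a translate of $hA$, so $\Delta(hA)$ is
non-increasing in $h$. This argument breaks down for distinct summands, since
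the added element may already be in use. Hegyv\'ari, Hennecart and
Plagne~\cite[Conjecture 6]{HHP2007} conjectured that the conclusion survives.

\medskip
\noindent{\bf Hegyv\'ari--Hennecart--Plagne's Conjecture.}
For every set $A$ of positive integers, the sequence
$(\Delta(h\times A))_{h\ge1}$ is non-increasing.
\medskip

They proved that $\Delta(3\times A)\le\Delta(2\times A)$, and that all terms
after a finite term are finite. They also showed that if $\Delta(h\times A)$ is
the first finite term, then the sequence is non-increasing along some
subsequence whose consecutive indices differ by at most $h+1$. We know of no
later progress. Our main result is that the conjecture is false.

\begin{theorem}\label{thm1}
For every integer $h\ge10^{2000}$ there is a set $A$ of positive integers such
that $h\times A\sim\N$ and $\N\setminus((h+1)\times A)$ is infinite. In
particular,
\[
 \Delta(h\times A)=1<\Delta((h+1)\times A).
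\]
\end{theorem}

We have not tried to optimize the bound on $h$, and we do not determine the
least $h\ge3$ at which the gap can increase.

The next theorem shows that for a given set the gap increases only finitely
often. If all terms of the sequence are infinite, there is nothing to prove.
Otherwise, for large $k$, a single congruence decides which large integers lie
in $k\times A$.

\begin{theorem}[The local to global principle]\label{thm2}
Suppose that $\Delta(h\times A)<\infty$ for some $h$. Then there is a largest
integer $g\ge1$ such that all but finitely many elements of $A$ lie in one class
$\alpha+g\Z$. Put $E=A\setminus(\alpha+g\Z)$ and
\[
 \Pi=\{\sigma(E')-|E'|\alpha:E'\subseteq E\}+g\Z.
\]
For all sufficiently large $k$ we have
\[
 k\times A\sim(k\alpha+\Pi)\cap\N.
\]
Hence $\Delta(k\times A)$ is eventually equal to the largest gap of $\Pi$, and
this is the least term of the sequence.
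\end{theorem}

There is also a form of the conjecture that holds from the first term on.

\begin{theorem}\label{thm3}
Let $r\ge2$, and suppose that $A(x)/x^{1/r}$ is unbounded. Then
$\Delta((k+r)\times A)\le\Delta(k\times A)$ for every $k\ge1$. In particular,
if $\Delta(h\times A)<\infty$, then
$\Delta(l\times A)\le\Delta(k\times A)$ whenever $l\ge k+h+1$.
\end{theorem}

All three theorems turn on disjoint representations. Their use for these gaps
goes back to~\cite{HHP2007}. For Theorem~\ref{thm2} we take the main idea of
Chen, Yang and Zhao~\cite[Lemmas 3 and 4]{CYZ}. If $r$ is the least number of
summands giving a dense set of sums, then no element occurs in many of these
sums, and adding two of them produces integers with many disjoint
representations. Such integers can be added without collisions, and a finite set
then corrects the residue. We apply this to pairs $u,u+d$, which lets us
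prescribe the exact number of summands.

The same mechanism shows what a counterexample has to avoid. Suppose that
$a\in A$ and that $2a$ has $h$ disjoint $2$-representations. Then
$a+h\times A\subseteq(h+1)\times A$: either $a$ is unused and can be added, or
it can be replaced by an unused pair with sum $2a$. The set in
Theorem~\ref{thm1} is therefore made progression-free. It is built from the
classical digit bases of Raikov and St\"ohr (see~\cite{Stohr}) and, as in the
examples of~\cite{HHP2007}, from a few large elements placed at widely separated
scales.

Section 2 contains the lemmas. Theorem~\ref{thm3} is proved in Section 3,
Theorem~\ref{thm2} in Section 4, and Theorem~\ref{thm1} in Section 5.

\section{Preparations}

The first lemma adapts the counting argument of~\cite{CYZ}.

\begin{lemma}\label{lem1}
Suppose that $\Delta(h\times A)<\infty$ for some $h$. There are integers
$r,d\ge1$ with the following property. For every $J\ge1$ there is an integer $w$
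such that each of $w$ and $w+d$ has $J$ disjoint $2r$-representations.
\end{lemma}

\begin{proof}
Let $r\ge1$ be least such that $r\times A$ has positive upper density. For some
$\delta>0$ and infinitely many $N$, this set has more than $\delta N$ elements
in $[1,N]$. At most $\delta N/2$ of the gaps between them exceed $2/\delta$.
Hence there are $d\ge1$ and $\gamma>0$ such that
\[
 \mathcal X=\{u\le N:u,u+d\in r\times A\}
\]
has at least $\gamma N$ elements for infinitely many $N$. Let $N$ tend to
infinity through these values. By the minimality of $r$,
\[
 e=|((r-1)\times A)\cap[0,N+d]|=o(N).
\]

For each $u\in r\times A$, fix an $r$-element set $S_u\subseteq A$ with sum $u$.
For $u\in\mathcal X$, put $F_u=S_u\cup S_{u+d}$. If $a\in S_u$, then
$u-a\in(r-1)\times A$. So each $a\in A$ lies in $F_u$ for at most $2e$ values
$u\in\mathcal X$. It follows that $F_u\cap F_v\ne\emptyset$ for at most
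$4re|\mathcal X|=o(N^2)$ pairs $(u,v)\in\mathcal X^2$. For large $N$ there is
therefore an integer $w\le2N$ with at least $\gamma^2N/4$ pairs
$(u,v)\in\mathcal X^2$ such that
\[
 u+v=w,\qquad F_u\cap F_v=\emptyset.
\]
Each $a\in A$ lies in $F_u\cup F_v$ for at most $4e$ of these pairs. A set of at
most $4rJ$ elements thus meets $F_u\cup F_v$ for only $o(N)$ of them. So we can
choose $J$ such pairs, one after another, with the sets $F_u\cup F_v$ pairwise
disjoint. The sets $S_u\cup S_v$ and $S_{u+d}\cup S_v$ give the required
representations of $w$ and $w+d$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm1}. Digits are taken
in base $4$, and position $i$ is that of $4^i$. The nonnegative integers with
all digits in $\{0,1\}$ form a progression-free set, since two of them add
without carries.

Let $a\ge1$ be odd, let $\ell>9a$ be even, and put $T=4^a$ and $Q=4^\ell$. Let
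$P$ be the set of integers in $[0,Q)$ with all digits in $\{0,1\}$, and put
\[
 R=\{2p:p\in P\},\qquad \omega=\max P=(Q-1)/3.
\]
Then $\omega-P=P$, $2\omega-R=R$ and $P+R=[0,Q)$.

\begin{lemma}\label{lem2}
Let $p,p'\in P$ and $r,r'\in R$.
\begin{enumerate}
\item[(i)] If $p+p'+r\equiv2\omega\pmod Q$, then $p=p'$.
\item[(ii)] If $r+r'+p\equiv\omega\pmod Q$, then $r=r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both $p+p'$ and $2\omega-r$ lie in $[0,Q)$. So $p+p'=2\omega-r\in R$,
and $p=p'$. In (ii), $r+r'$ equals $\omega-p$ or $\omega-p+Q$, so its digits lie
in $\{0,1\}$. As it is even, it equals $4p^*$ for some $p^*$ with digits in
$\{0,1\}$. Then $r/2+r'/2=2p^*$, and $r=r'$.
\end{proof}

Let $F\subseteq[1,T/3)$ be progression-free. Let $W\subseteq P$ be a set whose
elements all have digit $1$ at position $a$ and digit $0$ at every odd position
above $a$. Put
\[
 X_0=F\cup W\subseteq[1,\omega].
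\]
Write $y=y^+T+y^-$ with $0\le y^-<T$. For $y\in X_0\cup P$ we have
$y^-\le(T-1)/3$, and the digits of $y^+$ lie in $\{0,1\}$. Consequently
\begin{equation}\label{eq1}
 y+y''=2y',\quad y,y',y''\in X_0\cup P
 \quad\Longrightarrow\quad y^+=(y')^+=(y'')^+.
\end{equation}
An element $y\in X_0$ lies in $F$ exactly when $y^+=0$. So \eqref{eq1} shows
that $X_0$ is progression-free.

\begin{lemma}\label{lem3}
For every $Z\subseteq[0,T)$ there are sets $G_1,G_2,G_3\subseteq P$ and an
integer $t\in[0,Q)$ such that $Z'=t-(G_1+G_2+G_3)$ satisfies
\[
 Z\subseteq Z',\qquad Z'\cap\bigl(X_0\cup(X_0+X_0)\bigr)\subseteq Z.
\]
\end{lemma}

\begin{proof}
For $z=\sum_{j<2a}\varepsilon_j2^j\in[0,T)$ with $\varepsilon_j\in\{0,1\}$, put
\[
 \phi(z)=\sum_{j<2a}\varepsilon_j4^{a+2+2j},\qquad\psi(z)=4^{4a}\phi(z).
\]
The maps $\phi$ and $\psi$ are injective. Their values have nonzero digits only
in two disjoint blocks of odd positions in $(a,9a]$. Put $\phi^*=\phi(T-1)$,
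$\psi^*=\psi(T-1)$ and $t=T-1+\phi^*+\psi^*$. For $z\in Z$, write
$T-1-z=p_1(z)+p_2(z)+p_3(z)$ with $p_i(z)\in P\cap[0,T)$, and set
\begin{align*}
 g_1(z)&=p_1(z)+\phi(z),\\
 g_2(z)&=p_2(z)+\phi^*-\phi(z)+\psi(z),\\
 g_3(z)&=p_3(z)+\psi^*-\psi(z).
\end{align*}
Let $G_i=g_i(Z)\subseteq P$. Since $z+g_1(z)+g_2(z)+g_3(z)=t$, we have
$Z\subseteq Z'$.

Now let $y$ be a sum of one or two elements of $X_0$, and suppose that
\[
 y+g_1(z_1)+g_2(z_2)+g_3(z_3)=t.
\]
The remainders modulo $T$ of the four or five summands add up to at most
$5(T-1)/3$, so they add up to exactly $T-1$. At each position $i\ge a$, at most
two summands have a nonzero digit, so there are no carries. Comparing digits in
the two blocks gives $\phi(z_1)=\phi(z_2)$ and $\psi(z_2)=\psi(z_3)$. Hence
$z_1=z_2=z_3$, and $y=z_1\in Z$.
\end{proof}

Let $X_0,X_1,\ldots,X_s$ be subsets of $[0,Q)$. A \emph{rule for $X_i$} is a
pair $(C,t)$, where $C\subseteq\{0,\ldots,s\}$ and $t$ is an integer with
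$|t|\le7Q$, such that every solution of
\begin{equation}\label{eq2}
 x+\sum_{j\in C}x_j=t,\qquad x\in X_i,\quad x_j\in X_j,
\end{equation}
has $i\in C$ and $x=x_i$. This holds in particular if there is no solution. We
say that the rule \emph{covers} the set $t-\sum_{j\in C}X_j$.

\begin{lemma}\label{lem4}
There are progression-free sets $X_1,\ldots,X_{20}\subseteq[0,Q)$, with
$X_1=X_3=P$ and $X_2=X_4=R$, such that the following holds. For each
$0\le i\le20$, the interval $[-Q,7Q)$ is covered by at most $12$ rules $(C,t)$
for $X_i$, each with $|C|\le4$.
\end{lemma}

\begin{proof}
Put $R^*=\{r\in R:2\omega-r\ge T\}$. Apply Lemma~\ref{lem3} to
$[0,T)\setminus F$ and to $\{2f:f\in F\}$, obtaining $(G_1,G_2,G_3,t_1)$ and
$(G_4,G_5,G_6,t_2)$ respectively. Let $X_5,\ldots,X_{20}$ be the sets
\[
 W,\quad P\setminus W,\quad R^*,\quad R\setminus R^*,\quad
 G_j,\quad P\setminus G_j\quad(1\le j\le6).
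\]
In this proof we describe $C$ by listing the corresponding sets. Unless they
stand for $X_i$, the letters $P$ and $R$ mean $X_1$ and $X_2$.

For $v\in\{-1,1,2,\ldots,6\}$, the pair $(P,R;(v+1)Q-1)$ covers $[vQ,(v+1)Q)$.
This interval misses every $X_i$, so we have seven rules for each $X_i$. It
remains to cover $[0,Q)$.

Let $i\ge1$. If $X_i$ is one of the listed subsets of $P$, take
\[
 (X_i,R;t),\qquad(P\setminus X_i,R;t)\qquad(t=2\omega,\ 2\omega+Q).
\]
These are rules by Lemma~\ref{lem2}(i), and they cover
$(2\omega-Q,2\omega+Q]\supseteq[0,Q)$. If $X_i$ is one of the listed subsets of
$R$, use instead $(X_i,P;t)$ and $(R\setminus X_i,P;t)$ with
$t=\omega,\omega+Q$, and apply Lemma~\ref{lem2}(ii). For $i\le4$ the complement
is empty and its rules are omitted.

For $X_0$ we take the five pairs
\begin{gather*}
 (P,R;2\omega+Q),\qquad(X_0,R^*;2\omega),\qquad(P\setminus W,R^*;2\omega),\\
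 (G_1,G_2,G_3;t_1),\qquad(X_0,G_4,G_5,G_6;t_2).
\end{gather*}
We check that they are rules. The first covers $(2\omega,2\omega+Q]$, which
misses $X_0$. For the second and third, \eqref{eq2} reads $x+x'=2p$ with
$x\in X_0$, $x'\in X_0\cup P$, $p\in P$ and $2p\ge T$. Then $p^+\ne0$, so
\eqref{eq1} gives $x\in W$ and $x'\in P$. Hence $x=x'$, which is allowed in the
second pair and impossible in the third. For the fourth, Lemma~\ref{lem3} would
give $x\in[0,T)\setminus F$, which is impossible for $x\in X_0$. For the fifth,
Lemma~\ref{lem3} gives $x+x_0=2f$ with $f\in F$, and so $x=x_0$.

Finally, let $x\in[0,2\omega]$, and write $2\omega-x=p+r$ with $p\in P$ and
$r\in R$. If $r\in R^*$, then the second or the third rule covers $x$. Otherwise
$x\le2\omega-r<T$. In this case the fourth rule covers $x$ if $x\notin F$, and
the fifth covers $x=2x-x$ if $x\in F$.
\end{proof}

\section{Polynomial growth implies monotonicity in long steps}

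We prove Theorem~\ref{thm3} by an energy estimate of the kind used by
Ruzsa~\cite{Ruzsa} for equations in distinct variables. Put $J=k+1$. It is
enough to find an integer $w$ with $J$ disjoint $r$-representations. Indeed, any
$k$-element set misses one of them, so that
$w+k\times A\subseteq(k+r)\times A$.

Suppose that there is no such $w$. Put $A_x=A\cap[1,x]$ and $N=A(x)\ge1$. Let
$f_j(w)$ be the number of ordered $j$-tuples from $A_x$ with sum $w$, and put
\[
 \mathcal E_j=\sum_wf_j(w)^2
 =\int_0^1\Bigl|\sum_{a\in A_x}e^{2\pi ia\theta}\Bigr|^{2j}\,d\theta.
\]
For each $w$, take a maximal disjoint family of $r$-element subsets of $A_x$
with sum $w$. Its union $V_w$ has at most $rJ$ elements and meets every such
subset. A tuple with sum $w$ thus contains an element of $V_w$ or a repeated
entry, and so
\[
 f_r(w)\le r\sum_{v\in V_w}f_{r-1}(w-v)+r^2\sum_{a\in A_x}f_{r-2}(w-2a).
\]
Squaring, applying the Cauchy--Schwarz inequality and summing over $w$, we get
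\[
 \mathcal E_r\le2r^3JN\mathcal E_{r-1}+2r^4N^2\mathcal E_{r-2}.
\]
By H\"older's inequality, $\mathcal E_j\le\mathcal E_r^{j/r}$ for $j\le r$.
Hence $y=\mathcal E_r^{1/r}/N$ satisfies $y^2\le2r^3Jy+2r^4$, and so
$\mathcal E_r=O_{r,J}(N^r)$. On the other hand, $\mathcal E_r\ge N^{2r}/(rx)$ by
the Cauchy--Schwarz inequality. Thus $A(x)^r=O_{r,J}(x)$, contrary to the
hypothesis.

If $\Delta(h\times A)<\infty$, then $A(x)^h\gg x$ for large $x$, so the
hypothesis holds for every $r\ge h+1$. Theorem~\ref{thm3} follows.

\section{Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $r$ and $d$ be given by Lemma~\ref{lem1}. Suppose that all but finitely many
elements of $A$ lie in one class modulo $g'$. If $J$ exceeds the number of
exceptions, then both $w$ and $w+d$ are sums of $2r$ elements of this class, and
so $g'\mid d$. Thus $g$ exists and divides $d$. Put $B=A\setminus E$. We shall
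prove that
\begin{equation}\label{eq3}
 k\times B\sim(k\alpha+g\Z)\cap\N\qquad\text{for all large }k.
\end{equation}

We begin with the local problem. Let $\mathcal P$ be the set of classes modulo
$d$ that contain infinitely many elements of $A$, and fix $\rho\in\mathcal P$.
The set $\mathcal P-\rho$ generates a subgroup $g'\Z/d\Z$ with
$g\mid g'\mid d$. All but finitely many elements of $A$ are congruent modulo
$g'$, so $g'=g$. The sets $m(\mathcal P-\rho)$ grow strictly with $m$ until they
fill this subgroup. Hence, for $m\ge d$, every class modulo $d$ contained in
$m\alpha+g\Z$ contains $\sigma(H)$ for some $m$-element set $H\subseteq B$. Fix
one such $H$ for each of these classes and each $m\in[d,d+2r)$. Let $H^*$ be the
union of these finitely many sets, and put $M=\sigma(H^*)$.

Put $B'=B\setminus H^*$, and fix $h$ elements of $B'$. In any $h$-element subset
of $A$, the members of $E\cup H^*$ can be replaced by unused fixed elements, and
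this changes the sum by a bounded amount. So there is an integer $M'$ such that
$[x-M',x]$ meets $h\times B'$ for all large $x$.

Let $k\ge h+d+2r(M+M')$, and write
\[
 k=h+m+2rL,\qquad d\le m<d+2r,\qquad L\ge M+M'.
\]
Take $w$ from Lemma~\ref{lem1} with $J=k+|E|+1$. One representation of $w$
avoids $E$, so $w\equiv2r\alpha\pmod g$. Let $n\equiv k\alpha\pmod g$ be large.
Choose an $h$-element set $S\subseteq B'$ with
\[
 M\le n-Lw-\sigma(S)\le M+M'.
\]
The middle term is congruent to $m\alpha$ modulo $g$. So it is congruent to
$\sigma(H)$ modulo $d$ for one of the fixed $m$-element sets $H$. Therefore
\[
 n=\sigma(S)+\sigma(H)+(L-j)w+j(w+d)\qquad\text{for some }0\le j\le L.
\]
Represent the $L$ terms $w$ and $w+d$ one at a time. At each step at most
$k+|E|<J$ elements belong to $E\cup S\cup H$ or have been used already, so one
of the $J$ disjoint representations avoids them all. This writes $n$ as a sum of
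$k$ distinct elements of $B$. Since $k\times B\subseteq k\alpha+g\Z$, we have
proved \eqref{eq3}.

For every $k$,
\[
 k\times A=\bigcup_{E'\subseteq E,\ |E'|\le k}
 \bigl(\sigma(E')+(k-|E'|)\times B\bigr)\subseteq k\alpha+\Pi.
\]
Thus $\Delta(k\times A)$ is never smaller than the largest gap of $\Pi$. For
large $k$, \eqref{eq3} shows that $k\times A\sim(k\alpha+\Pi)\cap\N$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Put $D=100^{801}$ and fix $h\ge10^{2000}$, so that $h>200D$. Fix a
progression-free set $F_0$ of $h$ positive integers. Fix also a set $\Lambda$ of
$h$ nonnegative integers whose digits are $0$ at even positions and $0$ or $1$
at odd positions. Call a pair $(F,T)$ \emph{admissible} if $T=4^a$ with $a$ odd,
\[
 T>\sigma(F_0)+\sigma(\Lambda),\qquad F_0\subseteq F\subseteq[1,T/3),
\]
and $F$ is progression-free. The set $A$ is obtained by iterating the next
lemma.

\begin{lemma}\label{lem5}
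For every admissible pair $(F,T)$ there are an admissible pair $(F',T')$ and an
integer $n$ with $T<n<T'$ such that
\[
 F'\cap[1,T)=F,\qquad[16T,16T']\subseteq h\times F',\qquad
 n\notin(h+1)\times F'.
\]
\end{lemma}

The plan is as follows. We first extend $F$ to a set $L$ and find a bounded
number of integers $\tau\notin6\times L$ such that the sets $\tau-5\times L$
cover a long interval. We then add $h-4$ large elements, one for each $\tau$ and
some spare ones. A representation of $n$ with $h+1$ summands would have to omit
exactly one large element, and would then represent some $\tau$ by six elements
of $L$.

\begin{proof}
Let $\ell$ be a sufficiently large even integer, and use the notation of
Section 2. Implied constants may depend on $h$, $F$ and $T$, but not on $\ell$.
Put $c=DQ$.

\medskip\noindent\emph{Step 1. The set $W$.}
Let $Y$ be the set of elements of $P$ whose digits at odd positions vanish, and
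put
\[
 W=T+\Lambda+Y.
\]
This set has the form required in Section 2. The elements of $Y$ are the
integers in $[0,Q)$ with digits $0$ and $1$ in base $16$. So $15Y=[0,Q)$, and by
induction $NY=[0,N(Q-1)/15]$ for $N\ge15$. Elements of $W$ with different
components in $\Lambda$ are different. Hence, for $15\le N\le h$,
\[
 NT+\lambda_N+[0,N(Q-1)/15]\subseteq N\times W,
\]
where $\lambda_N$ is the sum of the $N$ smallest elements of $\Lambda$. Taking
$N=15$ and adding $h-15$ elements of $F_0$, we obtain
\begin{equation}\label{eq4}
 [16T,Q]\subseteq h\times(F\cup W).
\end{equation}
Since $Q\ge2(h+1)T$ for large $\ell$, we also obtain
\begin{equation}\label{eq5}
 [Q/2,6c]\subseteq N\times W\qquad(96D\le N\le h).
\end{equation}

\medskip\noindent\emph{Step 2. The set $L$.}
Take the sets $X_0,\ldots,X_{20}$ and the at most $252$ rules of
Lemma~\ref{lem4}. For each rule $(C,t)$, introduce $5-|C|$ new indices $j$, put
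$X_j=\{0\}$ for them, and add them to $C$. We call the new indices \emph{pads}.
Each rule remains a rule and covers the same set as before. It now has $|C|=5$
and contains a pad that belongs to no other rule. Every rule has $|C|\ge2$
before padding, so the indices run from $0$ to some $s<800$. Put
\[
 \pi_0=0,\qquad\pi_j=100^j\quad(j\ge1),\qquad
 B_j=\pi_jQ+X_j,\qquad L=\bigcup_{j=0}^sB_j.
\]
The sets $B_j$ are pairwise disjoint, $F\cup W=B_0$, $\max L<c/50$ and
$|L|=O(\sqrt Q)$.

For a multiset $M$ of indices, let $\pi(M)$ be the sum of the corresponding
$\pi_j$, and write $M+M'$ for the union with multiplicities. By the uniqueness
of expansions in base $100$,
\begin{equation}\label{eq6}
 |M|=|M'|<100,\quad|\pi(M)-\pi(M')|<100\quad\Longrightarrow\quad M=M'.
\end{equation}
In particular, a three-term progression in $L$ would lie in a single $B_j$. So
$L$ is progression-free. Note also that a sum of six elements of $L$ with index
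multiset $M$ lies in $\pi(M)Q+[0,6Q)$.

\medskip\noindent\emph{Step 3. Integers outside $6\times L$.}
To each of our rules $(C,t)$ for $X_i$, where $i\le20$, attach the
\emph{target}
\[
 \tau=(\pi(C)+\pi_i)Q+t,\qquad0<\tau<c/10.
\]
If $\tau\in6\times L$, then \eqref{eq6} shows that the index multiset is
$C+\{i\}$. The definition of a rule then forces two summands to be equal. Hence
$\tau\notin6\times L$. Moreover $\sum_{j\in C}B_j\subseteq5\times L$. So by
Lemma~\ref{lem4}, as $\tau$ runs over the targets, the sets $\tau-5\times L$
cover
\begin{equation}\label{eq7}
 \bigcup_{i=0}^{20}\bigl(\pi_iQ+[-Q,7Q)\bigr).
\end{equation}
The targets form a progression-free set. Indeed, if $\tau_1+\tau_3=2\tau_2$,
then the corresponding multisets satisfy $M_1+M_3=M_2+M_2$ by \eqref{eq6}. A pad
of the second rule occurs twice on the right, so all three rules coincide.

Next, divide $[-Q,3c)$ into the intervals
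\[
 I_v=[vQ/2,(v+1)Q/2),\qquad-2\le v<6D.
\]
Call $C$ \emph{standard} if it consists of $\{1,2\}$ or $\{3,4\}$ together with
any three distinct pads. Then $\sum_{j\in C}B_j=\pi(C)Q+[0,Q)$. So for every
$\tau$ in
\[
 J(C,v)=\pi(C)Q+[(v+1)Q/2,(v+2)Q/2)\subseteq(0,4c)
\]
we have $I_v\subseteq\tau-\sum_{j\in C}B_j$. We claim that if $I_v$ is not
contained in \eqref{eq7}, then there is a standard set $C_v$ with
\begin{equation}\label{eq8}
 J(C_v,v)\cap(6\times L)=\emptyset.
\end{equation}

To see this, note that if $J(C,v)$ contains a sum of six elements of $L$ with
index multiset $M$, then
\begin{equation}\label{eq9}
 -1<\pi(C)+v/2-\pi(M)<6.
\end{equation}
Take disjoint standard sets $C'$ and $C''$. If neither satisfies \eqref{eq8}, we
get multisets $M'$ and $M''$, and $C'+M''=C''+M'$ by \eqref{eq9} and
\eqref{eq6}. As $C'$ and $C''$ are disjoint, $M'=C'+\{i\}$ for some index $i$.
Thus $-1<v/2-\pi_i<6$, and $I_v\subseteq\pi_iQ+[-Q,7Q)$. By our assumption on
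$I_v$, the index $i$ is a pad. Let $C_v$ be a standard set containing $i$. By
\eqref{eq9} and \eqref{eq6}, a sum of six elements of $L$ lying in $J(C_v,v)$
has index multiset $C_v+\{i\}$. It therefore uses the only element of $B_i$
twice, which proves the claim.

\medskip\noindent\emph{Step 4. The large elements.}
We shall use the following selection principle. Suppose that $L\cup K'$ is
progression-free and $|K'|=O(1)$. Then every interval of at least $Q/2$
integers, all greater than $2\max L$, contains some $z\notin K'$ for which
$L\cup K'\cup\{z\}$ is progression-free. Indeed, a progression containing $z$
must also contain an element of $K'$, so only $O(\sqrt Q)$ values of $z$ are
excluded.

We form a set $K$ with $|K|=h-4$. First take $c+\tau$ for every target $\tau$.
These numbers lie in $(c,11c/10)$, while $\max L<c/50$, so together with $L$
they form a progression-free set. Next use the selection principle to take one
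element of $c+J(C_v,v)$ for each $v$ in the claim. So far we have at most
$6D+254$ elements. Use the principle again to complete $K$ with elements of
$[3c/2,2c]$, which we call \emph{spare}. There are at least $100D$ of them. The
set $L\cup K$ is progression-free, and
\[
 c<z<5c,\qquad z-c\notin6\times L\qquad(z\in K),
\]
where for spare $z$ we have used $z-c>6\max L$. Put
\[
 n=\sigma(K)-c,\qquad\text{so that}\qquad(h-5)c<n<5hc.
\]

Suppose that an $(h+1)$-element subset of $L\cup K$ has sum $n$. If it omits
exactly the elements $z_1,\ldots,z_i$ of $K$, then it contains $i+5$ elements of
$L$, and their sum is $z_1+\cdots+z_i-c$. For $i=0$ this number is negative. For
$i=1$ it is not in $6\times L$. For $i\ge2$ it exceeds $(i-1)c>(i+5)c/50$.
Therefore
\begin{equation}\label{eq10}
 n\notin(h+1)\times(L\cup K).
\end{equation}

\medskip\noindent\emph{Step 5. Representing the integers up to $n+Q$.}
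By Step 3, every $x\in[-Q,3c)$ has the form $z-c-\sigma(S)$, where $z\in K$ is
not spare and $S$ is a five-element subset of $L$. Then
\[
 n-x=\sigma(K\setminus\{z\})+\sigma(S)
\]
is a sum of $h$ distinct elements. So
$(n-3c,n+Q]\subseteq h\times(L\cup K)$.

List $K$ as $z_1,\ldots,z_{h-4}$ with $z_1,\ldots,z_{100D}$ spare, and put
$\Sigma_i=z_{i+1}+\cdots+z_{h-4}$. If $x\in[c,3c)$, then $x$ lies outside
\eqref{eq7}. So $S$ can be taken from a standard set of indices, and then it
avoids $F_0$. In the resulting representations of $(n-3c,n-c]$, replace
$z_1,\ldots,z_{100D}$ one at a time by fixed distinct elements of $F_0$. Each
replacement moves this interval of length $2c$ down by at most $2c$. The last
interval begins below $\Sigma_{100D}-3c$, since $\sigma(F_0)<c$. Hence
\[
 [\Sigma_{100D},n+Q]\subseteq h\times(L\cup K).
\]
For $100D\le i\le h-4$, \eqref{eq5} with $N=i+4$ gives
\[
 \Sigma_i+[Q/2,6c]\subseteq h\times(L\cup K).
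\]
Consecutive $\Sigma_i$ differ by less than $5c$, and $\Sigma_{h-4}=0$. So these
intervals cover $[Q/2,\Sigma_{100D}]$. Together with \eqref{eq4}, this gives
\begin{equation}\label{eq11}
 [16T,n+Q]\subseteq h\times(L\cup K).
\end{equation}

\medskip\noindent\emph{Step 6. Passing beyond $n$.}
By the selection principle, choose
\[
 y_v\in(n+vQ/2,\,n+(v+1)Q/2]\qquad(0\le v\le4n/Q),
\]
and then $y'_1,\ldots,y'_{3100}\in(n,3n/2]$. This is permitted because
$4n/Q<20hD$. Let $F'$ be the progression-free set consisting of $L\cup K$ and
these new elements. They all exceed $n$, so $n\notin(h+1)\times F'$ by
\eqref{eq10}. Clearly $F'\cap[1,T)=F$ and $\max F'<4n$.

For $u\in(n+Q,3n]$, take $v=\lfloor2(u-n)/Q\rfloor-2$. Then
$Q/2\le u-y_v\le3Q/2$. So \eqref{eq5} with $N=h-1-i$ gives
\[
 (n+Q,3n]+y'_1+\cdots+y'_i\subseteq h\times F'\qquad(0\le i\le3100).
\]
Consecutive intervals overlap, and with \eqref{eq11} we get
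$[16T,3100n]\subseteq h\times F'$. Let $T'$ be the least odd power of $4$ with
$T'\ge12n$. Then $(F',T')$ is admissible, $T<n<T'$, and $16T'<3072n$. The lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choose $T_0$ so that $(F_0,T_0)$ is admissible. Repeated use of
Lemma~\ref{lem5} gives admissible pairs $(F_i,T_i)$ with
$F_0\subseteq F_1\subseteq\cdots$, and integers $n_i$ with $T_{i-1}<n_i<T_i$.
Put
\[
 A=\bigcup_{i\ge0}F_i.
\]
The set $h\times A$ contains $[16T_{i-1},16T_i]$ for every $i\ge1$, so
$h\times A\sim\N$. On the other hand, $A\cap[1,T_i)=F_i$ and
$n_i\notin(h+1)\times F_i$. Hence none of the integers $n_1<n_2<\cdots$ belongs
to $(h+1)\times A$.
\end{proof}

\end{document}
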